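\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cY{\mathcal Y}\def\cF{\mathcal F}
\def\eps{\varepsilon}\def\Im{\operatorname{Im}}\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}\def\diam{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }

\begin{document}
\title{Triviality of local contact interactions\\ on a five-dimensional Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be a Brownian motion in $\R^5$. Non-trivial self-adjoint versions of $-\Delta-\lambda\int_0^1\delta(\cdot-\beta_s)\,ds$ have been known since the 1980s, but their coupling $\lambda$ varies along the path and depends on it non-locally. We show that this cannot be avoided. If the delta function is mollified on scale $\eps$, then the operator converges to $-\Delta$ in the strong resolvent sense for every deterministic $\lambda_\eps\le\eps\exp(|\log\eps|^{1/3})$. This range contains all couplings for which the operators stay bounded from below. The same holds, after an average over the renormalised coupling, for path-dependent constants of any size, and for couplings that depend on the path in a shrinking time window. The main tool is an inequality which says that approximate eigenfunctions of the Birman--Schwinger operator are almost orthogonal to smooth functions.

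\medskip\noindent{\it AMS subject classifications.} 35J10, 60J65, 81Q10, 82B44.
\end{abstract}

\section{Background, results and discussion}

Section~\ref{s:back} describes the problem and its history, and Section~\ref{s:model} defines the regularised operators. Our three theorems are stated in Section~\ref{s:res} and commented on in Section~\ref{s:disc}. Section~\ref{s:sketch} explains the ideas of the proofs.

\subsection{Background on contact interactions}\label{s:back}

Let $\beta$ be a standard Brownian motion in $\R^d$. The formal operator
\begin{equation}\label{formal}
-\Delta-\lambda\int_0^1\delta(\cdot-\beta_s)\,ds
\end{equation}
describes a quantum particle in contact with a frozen polymer. It was studied by Albeverio, Fenstad, H{\o}egh-Krohn and Lindstr{\o}m \cite[Chapter 6]{AFHL}, in connection with Symanzik's representation of quantum fields by interacting paths \cite{Sy}.

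For $d\le3$, \eqref{formal} makes sense as a form sum. For $d\ge6$ the Laplacian is essentially self-adjoint on the test functions that vanish near the path, so there is nothing to construct. For $d=4,5$ the path has zero Newtonian capacity, but it still carries non-trivial self-adjoint extensions. In \cite{AFHL} such extensions are obtained by nonstandard analysis from an infinitesimal attractive coupling. Cheremshantsev \cite{Ch} gave a construction by standard methods. See also Brasche \cite{Br}, and Posilicano \cite{Po} for a general resolvent formula.

In the renormalised constructions for $d=4,5$ the coupling is not a number. Its inverse at a point of the path is, in essence, the Newtonian potential that the path creates at that point. This leaves open whether \eqref{formal} can be defined with a constant $\lambda$, as the physical model asks, or at least with a $\lambda$ that depends on the path only locally. We know of no earlier answer for $d=5$, apart from the elementary repulsive case. We give a negative answer.

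\subsection{The regularised operators}\label{s:model}

From now on $d=5$. Fix a $C^1$ probability density $\rho$ with support in the unit ball, and put $\rho_\eps=\eps^{-5}\rho(\cdot/\eps)$. Let $H_0=-\Delta$ on $L^2(\R^5)$ and $G_z=(H_0-z)^{-1}$. We write $G_0$ for the kernel $1/(8\pi^2|x|^3)$ and for convolution with it. Our main object is
\[
H_\eps(\lambda)=H_0-\lambda\int_0^1\rho_\eps(\cdot-\beta_s)\,ds,\qquad\lambda\in\R.
\]

To allow more general couplings, fix a horizon $T\in[1,2]$, with $T=1$ unless stated otherwise. Put
\[
\cH=L^2\big([0,T]\times\R^5,\,ds\,\rho(x)dx\big),\qquad (Ju)(s,x)=u(\beta_s+\eps x).
\]
Then $J\colon L^2(\R^5)\to\cH$ is bounded, and $J^*J$ is multiplication by $\int_0^T\rho_\eps(\cdot-\beta_s)\,ds$.

A \emph{counterterm} is a real, jointly measurable, almost surely bounded random function $a(s,x)$. It has \emph{range} $w$ if, for each interval $I$, its restriction to $I\times\R^5$ is a function of the increments of $\beta$ on the $w$-neighbourhood of $I$. If $a$ is bounded away from zero, then we put
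\[
H_\eps[a]=H_0-J^*a^{-1}J.
\]
This is a Schr\"odinger operator with a bounded potential, and $H_\eps[1/\lambda]=H_\eps(\lambda)$. The distance to the free operator is measured by
\[
\cD_\psi(H)=\|(H-i)^{-1}\psi-G_i\psi\|^2\le4\|\psi\|^2,\qquad\psi\in L^2(\R^5).
\]

\subsection{Main theorems}\label{s:res}

The first theorem concerns constant couplings.

\begin{theorem}\label{t1}
Let $\lambda_\eps\in\R$ be deterministic with $\lambda_\eps\le\eps\exp(|\log\eps|^{1/3})$. Then, for all $\psi\in L^2(\R^5)$,
\[
\lim_{\eps\downarrow0}\E\,\cD_\psi\big(H_\eps(\lambda_\eps)\big)=0.
\]
\end{theorem}

In a renormalisation scheme the inverse coupling has the form $a_\eps+\alpha$, where $a_\eps$ diverges and the finite parameter $\alpha$ labels the limits. The second theorem rules out all local schemes.

\begin{theorem}\label{t2}
Let $\psi\in L^2(\R^5)$.\\
(a) If $a_\eps$ are counterterms of range $w_\eps\to0$ with $|a_\eps|\ge2$, then
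\[
\lim_{\eps\downarrow0}\E\int_{-1}^1\cD_\psi\big(H_\eps[a_\eps+\alpha]\big)\,d\alpha=0.
\]
(b) For constant counterterms the convergence is uniform:
\[
\lim_{\eps\downarrow0}\E\,\sup_{a\in\R}\int_{-1}^1\cD_\psi\big(H_\eps[a+\alpha]\big)\,d\alpha=0.
\]
\end{theorem}

Both results rest on the following inequality.

\begin{theorem}\label{t3}
There are $c,L_0>0$, depending only on $\rho$, with the following property. Let $L\ge L_0$, $\eps\le e^{-L}$ and $T\in[1,2]$, and let $a$ be a counterterm of range $e^{-L}$. Then, with probability at least $1-e^{-L}$,
\[
|\langle J\phi,f\rangle|\le e^{-c\sqrt L}\,\|\phi\|_{C^1}\Big(\|f\|+\|(a+\zeta-JG_iJ^*)f\|\Big)
\]
simultaneously for all $f\in\cH$, $\phi\in C^1_c(\R^5)$ and $\zeta\in\C$ with $|\zeta|\le e^{6L}$.
\end{theorem}

\subsection{Discussion}\label{s:disc}

\step1 A test function of width $\eps$ centred at $\beta_0$ shows that the spectrum of $H_\eps(\lambda)$, $\lambda>0$, reaches below $\eps^{-2}(C-\xi_\eps\lambda/\eps)$. Here $\xi_\eps>0$ is the contribution of the times in $[0,\eps^2]$, and its law does not depend on $\eps$. So every family that stays bounded from below in probability has $\lambda_\eps\le C\eps$, and is covered by Theorem~\ref{t1}.

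Couplings above $\eps\exp(|\log\eps|^{1/3})$, and non-constant couplings, are covered only in the averaged sense of Theorem~\ref{t2}. We make no claim about $d=4$.

\step2 The condition $w_\eps\to0$ cannot be dropped. This is the mechanism behind \cite{AFHL,Ch}, which we recall in our notation. Fix $w>0$, and split the kernel of $JG_0J^*$ as $K'+K''$, according to whether $|s-t|\le w$ or not. Since $\beta$ has no double points, $\limsup_{\eps\downarrow0}\|K''\|<A_0-2$ with positive probability, for a large constant $A_0$.

The counterterm $a=A_0+K'1$ has range $w$, and $K'1-K'\ge0$ as an operator. Hence, on the above event and for $|\alpha|\le1$, we have $H_\eps[a+\alpha]\ge0$ and $M=a+\alpha-JG_{-1}J^*\ge1$. Moreover, $\langle1,M1\rangle$ stays bounded. For $\psi=(H_0+1)\phi$,
\[
\big\langle\psi,[(H_\eps[a+\alpha]+1)^{-1}-G_{-1}]\psi\big\rangle=\langle J\phi,M^{-1}J\phi\rangle\ge\frac{|\langle J\phi,1\rangle|^2}{\langle1,M1\rangle},
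\]
which in general does not tend to zero.

\step3 Changing $1/\lambda\asymp1/\eps$ by an amount of order one is a relative change of order $\eps$. This is the size of the Gaussian fluctuations in a path made of $\eps^{-2}$ independent pieces. Dimension five is therefore marginal for the Harris criterion \cite{Ha,CCFS}. Theorem~\ref{t3} supplies the extra factor that decides this marginal case.

\subsection{Sketch and outline}\label{s:sketch}

A non-trivial limit is produced by a charge density $f$ on the path. Suppose that $f$ is nearly constant on and around a short piece of the path. Green's reciprocity then fixes a weighted average of the external field on this piece, in terms of the piece alone. But the external field is created by the neighbouring pieces, which are independent of it. So $f$ must oscillate on every scale, and its $L^2$-norm is much larger than its mean. This is Theorem~\ref{t3}.

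At complex coupling the $L^2$-norm of $f$ is bounded, so the mean is small. Averaging over real couplings gives Theorem~\ref{t2}. For Theorem~\ref{t1} the averaging is performed by the path itself, through a slight stretching of time.

Three of the tools have well-known ancestors. The cut-off in Lemma~\ref{l:cut} is a version of Whitney's function that is non-constant on an arc of critical points \cite{Wh}. The iteration over scales resembles Bourgain's argument for harmonic measure \cite{Bo}. The differential inequality in Section~\ref{s:p1} follows the spectral averaging method of Combes, Hislop and Mourre \cite{CHM}.

\medskip\noindent{\bf Outline.} Section~\ref{s:facts} collects preliminary facts. Theorems~\ref{t3}, \ref{t2} and \ref{t1} are proved in Sections~\ref{s:p3}, \ref{s:p2} and \ref{s:p1}, in this order. The constants $c,C\in(0,\infty)$ may change from line to line.

\section{Probabilistic and analytical facts}\label{s:facts}

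Sections~\ref{s:reg}--\ref{s:cut} deal with the path, and Section~\ref{s:resolv} with the resolvent. We use freely L\'evy's modulus of continuity, the absence of double points in $\R^5$, and the fact that a.s.\ $|\beta_t|\ge t^{9/20}$ for large $t$ (see \cite{MP}).

\subsection{Regularity of the path}\label{s:reg}

Khasminskii's lemma \cite[Lemma B.1.2]{Si} says that if $\Phi\ge0$ and $\sup G_0\Phi\le\Gamma$, then
\begin{equation}\label{khas}
\P_x\Big(\int_0^\infty\Phi(\beta_t)\,dt>u\Gamma\Big)\le2e^{-u/4},\qquad x\in\R^5,\ u>0.
\end{equation}

\begin{lemma}\label{l:reg}
For $L\ge1$ there is an event $\cE_L$ with $\P(\cE_L)\ge1-e^{-2L}$ on which, for all $s,t\in[0,2]$, $y\in\R^5$ and $r>0$,
\begin{align}
|\beta_t-\beta_s|^2&\le C|t-s|\big(L+\log_+\tfrac1{|t-s|}\big),\label{mod}\\
\int_0^2 1_{\{|\beta_t-y|\le r\}}\,dt&\le Cr^2\big(L+\log_+\tfrac1r\big).\label{occ}
\end{align}
\end{lemma}

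\begin{proof}
The first bound is the usual chaining estimate. For the second it suffices to take $r=2^{-l}$, $l\ge0$. Choose a time grid of mesh $cr^2/(L+l)$. By \eqref{mod}, any ball of radius $r$ that meets the path lies in a ball of radius $3r$ centred at $\beta_t$ for some grid time $t$. Apply \eqref{khas} to the past and to the future of $t$. The time spent in the larger ball exceeds $Cr^2(L+l)$ with probability at most $e^{-10(L+l)}$, for $C$ large. Now sum over $t$ and $l$.
\end{proof}

Summing over dyadic shells, we find that on $\cE_L$, for $r\ge e^{-L}$,
\begin{equation}\label{pot}
\sup_y\int_0^2\frac{dt}{(|\beta_t-y|\vee r)^3}\le\frac{CL}r,\qquad\sup_y\int_0^2\frac{dt}{|\beta_t-y|}\le CL.
\end{equation}
Operator norms will be bounded by the Schur test, together with
\begin{equation}\label{smear}
\int\frac{\rho(y)\,dy}{|z+\eps(x-y)|^p}\le\frac C{(|z|\vee\eps)^p},\qquad|x|\le1,\ p\in\{1,3\}.
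\end{equation}
Let $K=JG_0J^*$. Its kernel $G_0(\beta_s-\beta_t+\eps(x-y))$ is real and symmetric. The kernel of $G_i$ is $G_0(x)(1+\nu|x|)e^{-\nu|x|}$ with $\nu=e^{-i\pi/4}$, which differs from $G_0(x)$ by at most $C/|x|$. Hence
\begin{equation}\label{diff}
\|JG_iJ^*-K\|\le CL\quad\text{on }\cE_L.
\end{equation}

\subsection{A cut-off along the path}\label{s:cut}

Define the increasing function $\varpi(r)=r^2(8+\log_+\frac1r)^8$.

\begin{lemma}\label{l:cut}
Let $0<t_1<t_2<T$. There is a Lipschitz function $\chi\colon[0,T]\to[0,1]$, measurable with respect to $\beta|_{[0,T]}$, such that $\chi=0$ on $[0,t_1]$, $\chi=1$ on $[t_2,T]$, and a.s.
\begin{equation}\label{whit}
\sup_{s\ne t}\frac{|\chi(t)-\chi(s)|}{\varpi(|\beta_t-\beta_s|)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in(0,T)$, let $N(u)$ be the supremum of $(t-s)/\varpi(|\beta_t-\beta_s|)$ over all $s\le u\le t$ with $s<t$. We first show that $N(u)<\infty$ a.s.

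Put $\tau=2^{-l}$ and $r=l^{-4}$. Suppose that $|\beta_t-\beta_s|\le r\sqrt\tau$ for some $s\le u\le t$ with $\tau\le t-s\le2\tau$. Move $s$ and $t$ to a grid of mesh $\tau r^2/l$. By L\'evy's modulus, for large $l$, the resulting increment is at most $Cr\sqrt\tau$. There are $C(l/r^2)^2$ pairs of grid points to consider, and each has such an increment with probability at most $Cr^5$. The total $Cl^{-2}$ is summable. So, for small $t-s$,
\[
|\beta_t-\beta_s|\ge c\sqrt{t-s}\,\big|\log(t-s)\big|^{-4}.
\]
Since there are no double points, it follows that $N(u)<\infty$.

By Fubini, there is a.s.\ a least integer $n$ for which $\mathcal G=\{u\in[t_1,t_2]\colon N(u)\le n\}$ has positive measure. Put $\chi(t)=|\mathcal G\cap[0,t]|/|\mathcal G|$. If $\chi(s)\neq\chi(t)$, then $\mathcal G$ has a point between $s$ and $t$. Therefore
\[
|\chi(t)-\chi(s)|\le\frac{|t-s|}{|\mathcal G|}\le\frac n{|\mathcal G|}\,\varpi(|\beta_t-\beta_s|).\qedhere
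\]
\end{proof}

\subsection{An identity for the resolvent}\label{s:resolv}

Let $\phi\in C_c^\infty(\R^5)$ be real and put $\psi=(H_0-i)\phi$. Such $\psi$ span a dense subspace of $L^2(\R^5)$. For a bounded complex potential $W$ with $\Im W\ge0$, the operator $H_0-W-i$ is invertible. Define
\begin{equation}\label{uvF}
u=(H_0-W-i)^{-1}\psi,\qquad v=u-\phi,\qquad F=\int\phi\,Wu.
\end{equation}

\begin{lemma}\label{l:opt}
(a) We have $\|v\|\le\|\psi\|$, $|F|\le\|\psi\|^2$ and
\begin{equation}\label{opt}
\int W|u|^2=F+\|\nabla v\|^2-i\|v\|^2.
\end{equation}
In particular, $\Im F\ge0$, and $\Im F=\|v\|^2=\cD_\psi(H_0-W)$ when $W$ is real.\\
(b) If $W$ depends differentiably in $L^\infty$ on a parameter, then $\dot F=\int\dot W u^2$.\\
(c) Let $W=J^*(a+\zeta)^{-1}J$ with $\Im\zeta<0$ and $|\zeta|\le e^{6L}$. On the event of Theorem~\ref{t3},
\begin{equation}\label{Fsmall}
|F|\le C_\phi\,e^{-c\sqrt L}\big(1+|\Im\zeta|^{-1/2}\big).
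\end{equation}
\end{lemma}

\begin{proof}
(a) We have $(H_0-i)v=Wu$. Pairing this with $\bar u=\phi+\bar v$ gives \eqref{opt}. Pairing it with $\phi$ gives $F=\int\psi v$. Hence $\|v\|^2\le\Im F\le|F|\le\|\psi\|\|v\|$.\\
(b) The resolvent $R=(H_0-W-i)^{-1}$ is symmetric for the bilinear pairing. So $\dot F=\int\psi\,R\dot Wu=\int(R\psi)\dot Wu$.\\
(c) Put $f=(a+\zeta)^{-1}Ju$. Then $Wu=J^*f$, so that
\[
F=\langle J\phi,f\rangle,\qquad(a+\zeta-JG_iJ^*)f=J\phi.
\]
By \eqref{opt}, $|\Im\zeta|\,\|f\|^2=\int\Im W|u|^2\le\|\psi\|^2$. Now apply Theorem~\ref{t3}.
\end{proof}

\section{The Birman--Schwinger inequality}\label{s:p3}

Section~\ref{s:ker} contains kernel estimates for a piece of path of unit duration. Section~\ref{s:loc} shows that, with positive probability, no approximate solution is nearly constant around such a piece. Section~\ref{s:iter} uses this on many scales to prove Theorem~\ref{t3}.

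\subsection{Kernel estimates at unit scale}\label{s:ker}

In Sections~\ref{s:ker}--\ref{s:loc}, $\beta$ is two-sided, $\sigma=2^{-k}$ is small, and $\eps\le\tau=\sigma^{60}$. For $m\in\Z$, put
\[
I_m=[m,m+1],\qquad\cH_m=L^2(I_m\times\R^5,ds\,\rho(x)dx),\qquad q_m=(1+|m|)^{-5/4}.
\]
Divide $I_m$ into \emph{cells} of length $\tau$. Let $P$ be the projection that averages over $x$ and over $s$ in each cell. We use the bilinear pairing $(g,f)=\int gf$ and the norms
\[
\|f\|_{*,m}=\|Pf\|_{\cH_m}+\sigma\|(1-P)f\|_{\cH_m},\qquad\|g\|^*=\sup_{\|f\|_{*,0}\le1}|(f,g)|.
\]
Note that $\|1\|_{*,m}=1$ and $\|g\|^*\le\sigma^{-1}\|g\|_{\cH_0}$.

Let $\chi$ be the difference of the cut-offs that Lemma~\ref{l:cut}, with $T=1$, gives for $[\frac15,\frac25]$ and $[\frac35,\frac45]$. Then $0\le\chi\le1$, $\chi=1$ on $[\frac25,\frac35]$, $\supp\chi\subset[\frac15,\frac45]$, and \eqref{whit} holds. Let $K_m\colon\cH_m\to\cH_0$ be the operator with the kernel of $K$, and put
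\[
S_0=\chi K_0-K_0\chi,\qquad S_m=\chi K_m\quad(m\ne0).
\]

\begin{lemma}\label{l:ker}
For each $p>0$ there is a $B\ge1$ such that, for all small $\sigma$ and all $\eps\le\tau$, with probability at least $1-p$,
\begin{equation}\label{regular}
\|S_mf\|^*\le Bq_m\|f\|_{*,m}\qquad\text{for all }m\in\Z\text{ and }f\in\cH_m.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are random, but do not depend on $m,\sigma,\eps$. It suffices to show that a.s., for $\sigma$ below a random threshold,
\begin{equation}\label{three}
\|S_m\|\le Cq_m,\qquad\|S_m(1-P)\|+\|(1-P)S_m\|\le Cq_m\sigma^2.
\end{equation}
The second bound holds for any kernel whose oscillation is at most $Cq_m\sigma^2$ when $s,t$ range over given cells and $x,y$ over the unit ball.

Let $m\ne0$. For $s\in[\frac16,\frac56]$ and $t\in I_m$ we have $|\beta_s-\beta_t|\ge c(1+|m|)^{9/20}$. The $\frac13$-H\"older constant of $\beta$ on $I_m$ is at most $C\log(2+|m|)$, by Borel--Cantelli. Since $\frac{27}{20}>\frac54$, the kernel of $S_m$ is bounded by $Cq_m$ and has oscillation at most $Cq_m\tau^{1/3}$. This gives \eqref{three}.

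The kernel of $S_0$ is $(\chi(s)-\chi(t))\,G_0(\beta_s-\beta_t+\eps(x-y))$. By \eqref{occ}, \eqref{smear} and \eqref{whit}, the region $|\beta_s-\beta_t|\le2^{-l}$ contributes at most
\[
C\sum_{n\ge l}\varpi(2^{-n})\,2^{3n}\,n2^{-2n}\le Cl^92^{-l}
\]
to its row and column integrals, for $l\ge1$. In particular, $\|S_0\|\le C$. Put $r=\sigma^4$. With a Lipschitz function of $|\beta_s-\beta_t|/r$, split the kernel into a part supported on $|\beta_s-\beta_t|\le2r$ and a part supported on $|\beta_s-\beta_t|\ge r$. The first part has norm at most $Cr\log^9(1/r)\le C\sigma^2$. The second part has oscillation at most $Cr^{-4}\tau^{1/3}=C\sigma^4$. This gives \eqref{three} for $m=0$.
\end{proof}

\subsection{Reciprocity}\label{s:loc}

\begin{lemma}\label{l:loc}
There are $\kappa,c_0>0$ such that the following holds for all small $\sigma$ and all $\eps\le\tau$. Let $M$ be a finite interval of integers containing $0,\dots,1/\sigma$. Let $a$ be a bounded complex random function on $I_0\times\R^5$ such that $\chi a$ is determined by the increments of $\beta$ on $I_0$.

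Then there is an event of probability at least $c_0$, determined by the increments on $\bigcup_{m\in M}I_m$, on which
\begin{equation}\label{local}
\kappa|z|\le\sum_{m\in M}q_m\|f-z\|_{*,m}+\sigma^{-1}\Big\|af-\sum_{m\in M}K_mf\Big\|_{\cH_0}
\end{equation}
for all $z\in\C$ and $f\in\bigoplus_{m\in M}\cH_m$.
\end{lemma}

\begin{proof}
Let $\cF_0$ be the sigma-algebra generated by the increments on $I_0$. The proof has 3 Steps.

\step1 The field that a unit charge density outside $I_0$ creates on $I_0$, tested against $\chi$, is
\[
Y=\sum_{m\in M\setminus\{0\}}(1,S_m1)\ge0.
\]
We show that $Y$ is spread out given $\cF_0$. Since $\sup_y\E\,G_0(\beta_t-\beta_s+y)\le C|t-s|^{-3/2}$, we have $\E Y\le C$. Hence there are a constant $y_0$ and an event $\mathcal O\in\cF_0$ with $\P(\mathcal O)\ge\frac12$ on which
\[
\diam\beta(I_0)\le y_0,\qquad\P(Y\le y_0\mid\cF_0)\ge\tfrac12.
\]
Suppose that $\mathcal O$ occurs and that $\beta$ stays within distance $1$ of $\beta_1$ during $[1,1+t_0]$. Then $Y\ge t_0/[40\pi^2(y_0+3)^3]$. This exceeds $y_0+1$ for a suitable constant $t_0$, and $t_0\le1/\sigma$ for small $\sigma$. So there is a constant $c_1>0$ such that
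\begin{equation}\label{spread}
\P(Y\le y_0\mid\cF_0)\ge c_1,\qquad\P(Y\ge y_0+1\mid\cF_0)\ge c_1\qquad\text{on }\mathcal O.
\end{equation}
Take $B$ from Lemma~\ref{l:ker} with $p=c_1/8$. Put $B'=B(1+\sum_{m\in\Z}q_m)$ and $\kappa=1/(15B')$.

\step2 For $f\in\cH_0$, let $Df=\chi(af-K_0f)$. Call $f$ \emph{flat} if $\|f-1\|_{*,0}<\kappa$ and $\|Df\|^*<B'$. Put
\[
\cY=\{(1,Df)\colon f\text{ is flat}\}\subset\C.
\]
This set is determined by $\cF_0$. Flatness is an open condition in a separable space, so $\dist(Y,\cY)$ is measurable. It is infinite when $\cY=\emptyset$.

Multiplication by $\chi a$ and the operator $K_0$ are symmetric for the bilinear pairing. This gives the reciprocity relation
\[
(f',Df)-(f,Df')=-(f',S_0f),
\]
in which $a$ no longer appears on the right. Moreover, $(1,S_01)=0$. If \eqref{regular} holds for $m=0$ and $f,f'$ are flat, then it follows that
\[
|(1,Df)-(1,Df')|\le2\kappa B'+B(2\kappa+\kappa^2)\le\tfrac13.
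\]
Thus $\diam\cY\le\frac13$, and $\cY$ is at distance at least $\frac13$ from one of the sets $[0,y_0]$ and $[y_0+1,\infty)$.

Our event is that \eqref{regular} holds for $m\in M$ and $\dist(Y,\cY)\ge\frac13$. The condition \eqref{regular} for $m=0$ belongs to $\cF_0$. Hence, by \eqref{spread}, our event has probability at least $c_1(\frac12-p)-p\ge c_1/4=:c_0$.

\step3 Suppose that \eqref{local} fails on this event. Then $z\neq0$, and by homogeneity we may take $z=1$. Put $g=af-\sum_{m\in M}K_mf$. Then $\|f-1\|_{*,0}<\kappa$, and
\[
Df-\sum_{m\in M\setminus\{0\}}S_m1=\sum_{m\in M\setminus\{0\}}S_m(f-1)+\chi g
\]
has $\|\cdot\|^*$-norm less than $B\kappa$. Therefore $\|Df\|^*<B'$, so the restriction of $f$ to $I_0$ is flat. Also $|(1,Df)-Y|<B\kappa<\frac13$. This contradicts $\dist(Y,\cY)\ge\frac13$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}\label{s:iter}

\begin{proof}
Put $k=\lfloor\sqrt L\rfloor$ and $\sigma=2^{-k}$. Throughout, $L$ is large, so $1/\sigma$ exceeds any fixed power of $L$. A dyadic subinterval of $[0,T]$ of generation $j$ has length $T2^{-j}$. Let $P_j$ be the projection in $\cH$ that averages over $x$ and over $s$ in each such interval. The proof has 5 Steps.

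\step1 Fix $j$ with $k\le j$ and $j'=j+81k\le L/2$. We use dyadic intervals
\[
U\supset A\supset I\quad\text{of generations}\quad j,\quad j+k,\quad j+21k,
\]
and call the intervals $I$ \emph{blocks}. Each $U$ contains $1/\sigma$ intervals $A$, and each $A$ contains $\sigma^{-20}$ blocks. The length $h$ of a block satisfies $e^{-L/2}\le h\le\sigma^{20}$.

Rescale time by $h$ and space by $\sqrt h$, so that a given block becomes $I_0$. Then the cells of Section~\ref{s:ker} are the intervals of generation $j'$, and $K$ becomes $h^{-1/2}$ times its rescaled version. The radius of the mollifier becomes $\eps/\sqrt h\le\sigma^{60}$. The range of $a$ becomes $e^{-L}/h<\frac15$, so $\chi a$ is determined by the increments on the block.

\step2 Fix $\zeta_0\in\Z+i\Z$. Call a block in the first half of $A$ \emph{good} if the event of Lemma~\ref{l:loc} occurs for it, with the function $\sqrt h(a+\zeta_0)$ and with $M$ indexing the blocks of $A$.

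The fractions of good blocks in different intervals $A$ are independent, and each has mean at least $c_0/2$. By Hoeffding's inequality, the fraction of good blocks in $U$ is at least $c_0/4$, except with probability $e^{-c/\sigma}$. There are at most $Ce^{13L}$ choices of $j$, $U$ and $\zeta_0$ with $|\zeta_0|\le e^{6L}+1$. So the bound holds for all of them, except with probability $e^{-2L}$.

\step3 Put $r=\sigma^{-3}\sqrt h$. Call a block $I\subset A$ \emph{exposed} if $|\beta_s-\beta_t|\le r$ for some $s\in I$ and $t\in[0,T]\setminus A$. On $\cE_L$ the path has diameter at most $r/2$ on each block. So each exposed block contributes at least $h^2$ to
\[
\mathcal I_A=\int_{[0,T]\setminus A}\Phi_A(\beta_t)\,dt,\qquad\Phi_A(y)=\int_A1_{\{|\beta_s-y|\le2r\}}\,ds.
\]
By \eqref{pot}, on $\cE_L$,
\[
\sup G_0\Phi_A\le Cr^5\sup_y\int_A(|\beta_s-y|\vee r)^{-3}\,ds\le CLr^4.
\]
The event $\{\sup G_0\Phi_A\le CLr^4\}$ is determined by the increments on $A$. Condition on these, and apply \eqref{khas} to the past and to the future of $A$. This gives
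\[
\P\big(\{\mathcal I_A>L^3r^4\}\cap\cE_L\big)\le4e^{-cL^2}.
\]
Take a union over $j$ and $A$. On $\cE_L$, and outside an event of probability $e^{-2L}$, every $A$ has at most $L^3\sigma^{-12}$ exposed blocks.

We conclude that, with probability at least $1-e^{-L}$, the event $\cE_L$ occurs and, for all $j$, $U$ and $\zeta_0$, a fraction at least $c_0/8$ of the blocks in $U$ are good and not exposed. The rest of the proof is deterministic.

\step4 Let $f\in\cH$ and $|\zeta|\le e^{6L}$, and choose $\zeta_0$ with $|\zeta-\zeta_0|\le1$. Put
\[
g=(a+\zeta-JG_iJ^*)f,\qquad X=\|f\|^2+\|g\|^2,\qquad e_j=\|P_jf\|^2.
\]
Write $\|\cdot\|_I$ for the $L^2$-norm on $I\times\R^5$. For a good block $I\subset A\subset U$, apply \eqref{local} with $z$ equal to the value of $P_jf$ on $U$. Squaring and undoing the scaling, we get
\begin{align}\label{block}
\|P_jf\|_I^2\le{}&C\sum_{I'\subset A}q_{m(I,I')}\Big(\|P_{j'}f-P_jf\|_{I'}^2+\sigma^2\|f\|_{I'}^2\Big)\notag\\
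&+C\sigma^{-2}h\,\big\|(a+\zeta_0)f-K1_Af\big\|_I^2,
\end{align}
where $m(I,I')$ is the position of the block $I'$ relative to $I$. The function in the last term equals
\[
g+(\zeta_0-\zeta)f+(JG_iJ^*-K)f+K1_{[0,T]\setminus A}f.
\]
By \eqref{diff}, the sum of the first three terms has squared norm at most $CL^2X$. If $I$ is not exposed, then the fourth term is bounded on $I$ by $K^>|f|$. Here $K^>$ is the part of $K$ with $|\beta_s-\beta_t|>r$, and $\|K^>\|\le CL/r$ by \eqref{pot}--\eqref{smear}.

Now sum \eqref{block} over all blocks that are good and not exposed. Since $P_jf$ is constant on each $U$, the left-hand sides add up to at least $c_0e_j/8$. The last terms add up to at most
\[
C\sigma^{-2}hL^2(1+r^{-2})X\le CL^2\sigma^4X\le\sigma^2X.
\]
Since $\sum_mq_m<\infty$ and $\|P_{j'}f-P_jf\|^2=e_{j'}-e_j$, we obtain
\[
e_j\le C(e_{j'}-e_j)+C\sigma^2X.
\]
Equivalently, $e_j\le\vartheta e_{j+81k}+\sigma^2X$ with $\vartheta=C/(C+1)<1$.

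\step5 Starting from $j=k$, we can iterate this inequality at least $\sqrt L/200$ times. Since $e_j\le X$ for all $j$, this gives $\|P_kf\|^2\le Ce^{-c\sqrt L}X$. Finally, \eqref{mod} gives $\|(1-P_k)J\phi\|\le C\|\phi\|_{C^1}(\sqrt{L\sigma}+\eps)$. The claim follows from
\[
|\langle J\phi,f\rangle|\le\|J\phi\|\,\|P_kf\|+\|(1-P_k)J\phi\|\,\|f\|,
\]
after decreasing $c$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s:p2}

\begin{proof}
The function $\psi\mapsto\cD_\psi^{1/2}$ is a seminorm bounded by $2\|\psi\|$. So we may take $\psi=(H_0-i)\phi$ with $\phi\in C_c^\infty(\R^5)$ real.

(a) Put $e^{-L}=\eps\vee w_\eps$, so that $L\to\infty$. Let $F(\zeta)$ be given by \eqref{uvF} with $W=J^*(a_\eps+\zeta)^{-1}J$. By Lemma~\ref{l:opt}(a), $\Im F$ is bounded, non-negative and harmonic in the lower half-plane. It extends continuously to $\alpha\in[-1,1]$, where it equals $\cD_\psi(H_\eps[a_\eps+\alpha])$. The Poisson formula gives
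\[
\int_{-1}^1\cD_\psi\big(H_\eps[a_\eps+\alpha]\big)\,d\alpha\le2\pi\,\Im F(-i).
\]
By \eqref{Fsmall}, the right-hand side is at most $C_\phi e^{-c\sqrt L}$ with probability at least $1-e^{-L}$. It is always at most $2\pi\|\psi\|^2$. This proves the claim.

(b) Put $L=\log(1/\eps)$ and use the counterterm $0$. Then $\Im F$ extends continuously to $\R\setminus\{0\}$, and the integral for $a\in\R$ is at most $2\pi\Im F(a-i)$. The bound \eqref{Fsmall} holds simultaneously for all $a$ with $|a-i|\le\eps^{-6}$. For the remaining $a$ we have $\|W\|_\infty\le C\eps$, and so $|F(a-i)|\le C_\phi\eps$.
\end{proof}

\section{Constant couplings}\label{s:p1}

In Section~\ref{s:stretch} we show that the interaction is trivial, with a rate, for some time horizon $T$. In Section~\ref{s:end} we pass from this horizon to $T=1$ and prove Theorem~\ref{t1}. Throughout, $\eps$ is small and
\[
L=\log(1/\eps),\qquad\Lambda=\exp(L^{1/3}),\qquad V^T=\lambda\int_0^T\rho_\eps(\cdot-\beta_s)\,ds.
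\]
Note that $L^n\ll\Lambda$ and $\Lambda^n\ll e^{c\sqrt L}$ for every fixed $n$. Constants may depend on $\phi$.

\subsection{Stretching time}\label{s:stretch}

\begin{lemma}\label{l:stretch}
Let $\phi\in C_c^\infty(\R^5)$ be real, and let $\eps^6\le\lambda\le\eps\Lambda$. There is a deterministic $T\in[1,2]$ such that the function $v$ in \eqref{uvF}, for $W=V^T$, satisfies $\E\|v\|^2\le C\Lambda^{-4}$.
\end{lemma}

\begin{proof}
Put $N=\lceil\eps^{-2}\Lambda^{20}\rceil$, $\theta_0=N^{-1/2}$ and $\eta=\theta_0\Lambda^{-8}$. The proof has 3 Steps.

\step1 On $[0,1]$ write $\beta=\ell+b$, where $\ell$ is the linear interpolation of $\beta$ on the grid $N^{-1}\Z$. Then $b$ consists of Brownian bridges and is independent of $\ell$. For $0\le\theta\le\theta_0$, put
\[
\gamma^\theta=\ell+e^{\theta/2}b,\qquad V_\theta=\lambda e^\theta\int_0^1\rho_\eps(\cdot-\gamma^\theta_s)\,ds.
\]
Let $\P_\theta$ be the law under which the increments of $\ell$ have their variance multiplied by $e^\theta$, while the law of $b$ is unchanged. Under $\P_\theta$, $t\mapsto\gamma^\theta(e^{-\theta}t)$ is a standard Brownian motion on $[0,e^\theta]$. So $V_\theta$ has under $\P_\theta$ the law of $V^T$ with $T=e^\theta$.

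The second moments of $d\P_\theta/d\P$ under $\P$, and of $d\P/d\P_\theta$ under $\P_\theta$, are $[1-(e^{\pm\theta}-1)^2]^{-5N/2}\le C$. Hence, for every random variable $Z\geq0$,
\begin{equation}\label{contig}
\E Z\le C(\E_\theta Z^2)^{1/2},\qquad\E_\theta Z\le C(\E Z^2)^{1/2}.
\end{equation}

For $0\le\delta\le\eta$, let $F(\theta,\delta)$ be given by \eqref{uvF} with $W=e^{i\delta}V_\theta$. Apply \eqref{Fsmall} under $\P_\theta$, with $a=0$ and $\zeta=e^{-i\eta}/\lambda$. Here $|\zeta|\le e^{6L}$ and $|\Im\zeta|^{-1}\le C\Lambda^{19}$. Since $F$ is bounded, \eqref{contig} gives
\begin{equation}\label{cplx}
\E|F(\theta,\eta)|\le Ce^{-c\sqrt L},\qquad0\le\theta\le\theta_0.
\end{equation}

\step2 We show that on $\cE_L$ the function $F$ is almost holomorphic in $\theta+i\delta$. By Lemma~\ref{l:opt}(b) and an integration by parts,
\[
\partial_\delta F=i\int Wu^2,\qquad\partial_\theta F=\int Wu^2+\mathcal R,
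\]
where
\[
\mathcal R=\lambda e^{i\delta+3\theta/2}\int_0^1ds\int dy\,\rho_\eps(y-\gamma^\theta_s)\,u(y)\,b_s\cdot\nabla u(y).
\]
By \eqref{mod}, $\|b\|_\infty\le C\sqrt L\,\eps\Lambda^{-10}$. In particular, $|\gamma^\theta-\beta|\le\eps$, and \eqref{occ} gives $\|V_\theta\|_\infty\le CL\Lambda\eps^{-2}\le\eps^{-3}$. The imaginary part of \eqref{opt} and this last bound give
\[
\int V_\theta|u|^2\le C(\delta^{-1}\wedge\eps^{-3}).
\]
The real part of \eqref{opt} then gives the same bound for $\|\nabla u\|^2$. Therefore
\[
|\mathcal R|\le C\|b\|_\infty\|V_\theta\|_\infty^{1/2}\Big(\int V_\theta|u|^2\Big)^{1/2}\|\nabla u\|\le\Lambda^{-9}(\delta^{-1}\wedge\eps^{-3}).
\]

\step3 Let $\omega$ be a smooth probability density with support in $(0,\theta_0)$ and $\int|\omega'|\le C/\theta_0$. Since $\partial_\delta F=i\partial_\theta F-i\mathcal R$ and $F$ is bounded, an integration by parts in $\theta$ gives, on $\cE_L$,
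\[
\Big|\int\omega(\theta)\big[F(\theta,\eta)-F(\theta,0)\big]\,d\theta\Big|\le\frac{C\eta}{\theta_0}+\Lambda^{-9}\int_0^\eta(\delta^{-1}\wedge\eps^{-3})\,d\delta\le C\Lambda^{-8}.
\]
Together with \eqref{cplx} and $\P(\cE_L^c)\le\eps^2$, this yields
\[
\int\omega(\theta)\,\E\,\Im F(\theta,0)\,d\theta\le C\Lambda^{-8}.
\]
So $\E\,\Im F(\theta,0)\le C\Lambda^{-8}$ for some $\theta$. Since $\Im F(\theta,0)=\|v\|^2$ is non-negative and bounded, \eqref{contig} gives $\E_\theta\|v\|^2\le C\Lambda^{-4}$. Take $T=e^\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{s:end}

\begin{proof}
By passing to subsequences, we may treat the cases $\lambda\le0$, $0<\lambda<\eps^6$ and $\eps^6\le\lambda\le\eps\Lambda$ separately, where $\lambda=\lambda_\eps$. In the second case $\|V^1\|_\infty\le C\eps$, and there is nothing to prove. The first case is Step 1, and the third is Steps 2--4. Write $H=H_0-V^1$.

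\step1 Let $\lambda\le0$. The potential is supported in the Wiener sausage of radius $\eps$ around $\beta[0,1]$. By van den Berg, Bolthausen and den Hollander \cite{BBH}, the Newtonian capacity of this sausage, divided by $\eps$, converges in probability to a constant. So its equilibrium potential $h_\eps$ satisfies $\|\nabla h_\eps\|\to0$ in probability.

For $\phi\in C_c^\infty(\R^5)$, the function $(1-h_\eps)\phi$ vanishes on the sausage, and tends to $\phi$ in $H^1$ by the Sobolev inequality. Use it as a test function in the variational formula for $\langle\psi,(H+1)^{-1}\psi\rangle$. Since $0\le G_{-1}-(H+1)^{-1}\le1$, we find that this difference tends to zero weakly, and hence strongly, in probability. The claim follows.

\step2 Let $\eps^6\le\lambda\le\eps\Lambda$. Fix a real $\phi\in C_c^\infty(\R^5)$, put $\psi=(H_0-i)\phi$, and take $T$ and $v$ from Lemma~\ref{l:stretch}. With probability tending to one, $\cE_L$ occurs and $\|v\|\le\Lambda^{-3/2}$. We work on this event. Recall that
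\begin{equation}\label{veq}
(H_0-i)v=V^T(\phi+v).
\end{equation}
Put $d(y)=\eps+(1\wedge\dist(y,\beta[0,2]))$. On $\supp V^T$ we have $d\le2\eps$, and $\|V^T\|_\infty\le CL\Lambda\eps^{-2}$. Pair \eqref{veq} with $d^2\bar v$ and take real parts. This gives
\[
\|d\nabla v\|^2\le2\|d\nabla v\|\,\|v\|+CL\Lambda\|v\|,
\]
and hence
\begin{equation}\label{cacc}
\|d\nabla v\|^2\le CL\Lambda^{-1/2}.
\end{equation}

\step3 Suppose that $\beta_1\notin\supp\phi$. We construct a function that cuts off the part of the path after time $1$. In this step $C$ is random, but does not depend on $\eps$.

Choose rationals $0<t_0<t_1<t_2<1$ such that $\beta[t_0,1]\cap\supp\phi=\emptyset$. Lemma~\ref{l:cut} gives a $\chi$ on $[0,2]$ that satisfies \eqref{whit}, equals $1$ on $[0,t_1]$, and vanishes on $[t_2,2]$.

The function $d$ is positive and $1$-Lipschitz. So there is a Whitney partition of unity $(\vartheta_n)$ of bounded overlap, with $\vartheta_n$ supported in a ball of centre $y_n$ and radius $d(y_n)/4$, and with $|\nabla^l\vartheta_n|\le Cd^{-l}$ for $l=1,2$ (see \cite[Chapter VI]{St}). Let $\beta_{s_n}$ be a point of $\beta[0,2]$ nearest to $y_n$, and put
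\[
\Theta=\sum_n\chi(s_n)\vartheta_n.
\]
If $y$ lies in the supports of $\vartheta_n$ and $\vartheta_{n'}$, then $|\chi(s_n)-\chi(s_{n'})|\le CL^8d(y)^2$. This follows from \eqref{whit} when $d(y)\le1$, and is trivial otherwise. Since $\sum_n\vartheta_n=1$, we get
\begin{equation}\label{Theta}
0\le\Theta\le1,\qquad|\nabla\Theta|\le CL^8d,\qquad|\Delta\Theta|\le CL^8.
\end{equation}

If $|y-\beta_s|\le\eps$ and $\vartheta_n(y)\ne0$, then $|\beta_{s_n}-\beta_s|\le C\eps$. Since $\beta$ is continuous and injective on $[0,2]$, this forces $|s_n-s|$ to be uniformly small. So, for small $\eps$, we have $\Theta=1$ where $\phi V^1\neq0$, and $\Theta=0$ where $V^T\ne V^1$. In other words,
\[
\Theta V^T=\Theta V^1,\qquad\Theta V^1\phi=V^1\phi.
\]

\step4 By the last two identities and \eqref{veq},
\[
(H-i)(\phi+\Theta v)=\psi-2\nabla\Theta\cdot\nabla v-(\Delta\Theta)v.
\]
Since $\|(H-i)^{-1}\|\le1$, \eqref{cacc} and \eqref{Theta} give
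\[
\|(H-i)^{-1}\psi-\phi\|\le\|v\|+CL^8\big(\|d\nabla v\|+\|v\|\big)\le CL^9\Lambda^{-1/4}\to0.
\]
Thus $\cD_\psi(H)\to0$ in probability on the event $\{\beta_1\notin\supp\phi\}$.

For every $x\in\R^5$, the space $C_c^\infty(\R^5\setminus\{x\})$ is dense in $H^2(\R^5)$. Choose a countable family of real test functions such that, for every $x$, its members that vanish near $x$ span a dense subspace of $H^2(\R^5)$. Any sequence $\eps\downarrow0$ has a subsequence along which the above convergence holds a.s.\ for all members that vanish near $\beta_1$. Along this subsequence, a.s., $\cD_\psi(H)\to0$ for all $\psi\in L^2(\R^5)$. Dominated convergence completes the proof.
\end{proof}

\end{document}
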